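\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\begin{document}

\title{Resonant Excitation of a Weakly Damped Oscillator with Randomly Shifted Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary excitation of a resonantly driven oscillator with randomly shifted levels is found in the limit of weak damping. For the undamped oscillator, localization on the lower levels was predicted below a threshold field. It is proved that an arbitrarily weak coupling to a zero-temperature bath removes this threshold. For every field amplitude $V$ and almost every realization of the shifts, the energy diverges as $\gamma^{-2}$ when the damping rate $\gamma$ tends to zero. The coefficient is not random. It is determined by a kinetic equation, which is derived rigorously and shown to have a unique solution. If $V$ is small compared with the rms shift $\varepsilon$, the mean number of quanta is asymptotically $128V^6/(3\pi^2\varepsilon^4\hbar^2\gamma^2)$. The method also applies to some deterministic sequences of shifts.
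\end{abstract}

\maketitle

Let an oscillator have eigenfunctions $\varphi_n$ and levels $\hbar\omega(n+1/2)+\varepsilon_n$. The shifts $\varepsilon_n$ are independent and uniformly bounded, with zero mean and variance $\varepsilon^2>0$. We denote by $U=\varepsilon(\hat n)$, $\hat n=a^\dagger a$, the operator with eigenvalues $\varepsilon_n$. A resonant field adds the term $V(e^{-i\omega t}a^\dagger+e^{i\omega t}a)$. In the rotating frame, after the change of phase $a\to-ia$, the Hamiltonian is
\begin{equation}
H=U+iV(a^\dagger-a).
\label{H}
\end{equation}

Suppose also that the oscillator loses quanta to a bath at zero temperature. A stationary density matrix is then a solution, entry by entry, of
\begin{equation}
\cL\rho\equiv-\frac i\hbar[H,\rho]+\gamma\Big(a\rho a^\dagger-\frac12\{\hat n,\rho\}\Big)=0 .
\label{L}
\end{equation}
We want the populations $W_n=\rho_{nn}$ and the energy $E=\hbar\omega\sum_n nW_n$ at small $\gamma$. For $U=0$ the solution is a coherent state with energy $E_0=\hbar\omega(2V/\hbar\gamma)^2$.

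The problem with $\gamma=0$ was posed by Dmitriev \cite{Dm}. He regarded (\ref{H}) as a disordered chain with hopping $V\sqrt n$ and argued that $W_n$ decays as a power of $n$. He concluded that $E$ is finite below a threshold $V_c\sim\varepsilon$, and that inelastic processes must be included above it. For such chains, with random hopping added, a transition between point and singular continuous spectrum had been proved in \cite{BFS,Br}. Similar thresholds occur for a particle in a random potential under a constant force \cite{Pr,CB}. All these results concern closed systems. For the kicked rotor, Dittrich and Graham found numerically that very weak damping disrupts localization \cite{DG}. We show that in the present problem damping changes the answer at every $V$, and we find that answer.

\medskip
\noindent\textbf{Theorem.} \textit{With probability one, for all $V>0$ and any choice of stationary states,
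\begin{equation}
\lim_{\gamma\to0}E/E_0=\Phi(\varepsilon/V),\qquad 0<\Phi<1 .
\label{main}
\end{equation}
The distribution of $r=\hbar\gamma\sqrt n/V$ converges to a law without atoms. This law and $\Phi$ depend only on $x=\varepsilon/V$, and
\begin{align}
1-\Phi&\le\min\{x^2,\;2x\,\Phi^{1/4}\}&&\text{for all }x,\label{bounds}\\
1-\Phi&=x^2\,[1+o(1)]&&\text{as }x\to0,\label{strong}\\
\Phi&=\frac{32}{3\pi^2x^4}\,[1+O(1/x)]&&\text{as }x\to\infty .\label{weak}
\end{align}
As $x\to\infty$, the limiting law of $s=3\pi x^2r/8$ tends to $se^{-s}ds$.}
\medskip

Thus in a weak field, far below $V_c$, the energy and the coarse-grained populations are
\begin{equation}
E\approx\hbar\omega\frac{128V^6}{3\pi^2\varepsilon^4\hbar^2\gamma^2},\quad
W_n\propto\exp\Big(-\frac{3\pi\varepsilon^2\hbar\gamma\sqrt n}{8V^3}\Big).
\label{phys}
\end{equation}
This does not contradict localization at $\gamma=0$, because stationarity is imposed before $\gamma\to0$. The physical reason is that the loss of a quantum moves the wave function by one site relative to the disorder. This costs little energy but spoils the interference.

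From now on $\hbar=V=1$, so that $x=\varepsilon$. The limit is described by a classical particle at the point $z=r\zeta$, $\zeta=e^{i\theta}$, of the disc $r\le2$, where $z$ corresponds to $\gamma a$. Put
\begin{equation}
v=\cos\theta-\frac r2,\quad \xi=r-\bar\zeta,\quad k=\frac{\varepsilon^2}{|\zeta'-\xi|^2}.
\end{equation}
A prime on a function of $(r,\theta)$ means that $\theta$ is replaced by $\theta'$. The kernel $k$ is symmetric in $\theta,\theta'$, and
\begin{equation}
\xi=\zeta-2v,\qquad |\xi|^2=|z-1|^2=1-2rv .
\label{xi}
\end{equation}
The particle drifts according to $\dot z=1-z/2$ and jumps in angle with rate $k\,d\theta'/2\pi$. Its generator is $\cD+\cQ$, where
\begin{equation}
\cD g=v\,\partial_rg-\frac{\sin\theta}{r}\,\partial_\theta g,\quad
\cQ g=\int k\,(g'-g)\frac{d\theta'}{2\pi}.
\label{gen}
\end{equation}
We shall prove that this process has exactly one stationary distribution $\mu$, that the limiting law of $r$ is its radial marginal, and that $\Phi=\frac14\int r^2d\mu$.

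Linear Boltzmann equations have been derived from quantum dynamics on finite kinetic times by perturbation expansions \cite{Sp,EY}, also with damping \cite{Gr}. Such results do not control a stationary state, which might be trapped on the lower levels. We use instead the entropy balance, which bounds a commutator of the Wigner--Yanase type \cite{WY}. The link between entropy production and such commutators is known from the quantum de Bruijn identity \cite{KS,HKV}. The use of entropy production to justify local averaging goes back to \cite{GPV}.

The proof has seven steps. Steps (i) and (ii) give a priori bounds, and (iii) and (iv) derive the kinetic equation. Step (v) shows that no probability remains on the lower levels, (vi) proves uniqueness, and (vii) evaluates $\Phi$. Apart from boundedness, only one property of the shifts is used: for each $l\ge0$,
\begin{equation}
\lim_{n\to\infty}\frac1{\ell_n}\sum_{i=n}^{n+\ell_n-1}\varepsilon_i\varepsilon_{i+l}=\varepsilon^2\delta_{l0},
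\qquad \ell_n=\lceil n^{1/3}\rceil .
\label{lln}
\end{equation}
It holds almost surely by Azuma's inequality and the Borel--Cantelli lemma, since $\varepsilon_i\varepsilon_{i+l}-\varepsilon^2\delta_{l0}$ are bounded martingale differences. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms, and commutators with $a$ are defined by their matrix elements.

\medskip
(i) We begin with the tail of $W_n$. The diagonal entries of (\ref{L}) say that the current between levels $n-1$ and $n$ is independent of $n$, and hence zero:
$\gamma nW_n=2\sqrt n\,\re\rho_{n-1,n}$. Since $|\rho_{nn'}|^2\le W_nW_{n'}$, we get
\begin{equation}
W_n\le\frac{4}{\gamma^2n}\,W_{n-1}.
\label{tail}
\end{equation}
So $\rho_{nn'}$ decays faster than any power of $n+n'$. Moreover, for $\delta>0$ the contribution of $\gamma\sqrt n>2+\delta$ to any moment of $\gamma\sqrt n$ vanishes as $\gamma\to0$.

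Stationary states exist. If $a$ is truncated to finitely many levels, the resulting Lindblad equation has one, and it also obeys (\ref{tail}). The truncation can therefore be removed along a subsequence.

\medskip
(ii) Next we show that $\rho$ is smooth on the phase plane. Let $p_\alpha$ be its eigenvalues and $a_{\alpha\beta}$ the matrix of $a$ in its eigenbasis. Eigenvectors with $p_\alpha>0$ decay rapidly, so $a_{\alpha\beta}$ is defined unless $p_\alpha=p_\beta=0$. Such pairs are omitted from all sums. For $p_\alpha>0$ put $n_\alpha=\sum_\beta|a_{\beta\alpha}|^2$. The relation $[a,a^\dagger]=1$ and Eq.~(\ref{L}) give
\[
\sum_\beta|a_{\alpha\beta}|^2=n_\alpha+1,\qquad
\sum_\beta|a_{\alpha\beta}|^2p_\beta=n_\alpha p_\alpha .
\]
The second sum is zero if $p_\alpha=0$. Hence, for smooth $f$ with $f(0)=0$ and derivative $\dot f$,
\begin{multline*}
\sum_{\alpha\beta}|a_{\alpha\beta}|^2\big[f(p_\beta)-f(p_\alpha)-\dot f(p_\alpha)(p_\beta-p_\alpha)\big]\\
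=\sum_\alpha\big[p_\alpha\dot f(p_\alpha)-f(p_\alpha)\big].
\end{multline*}
All sums converge absolutely, as $\sum p_\alpha n_\alpha<\infty$. For $f=-p/(p+\lambda)$, $\lambda>0$, this becomes
\begin{equation}
\sum_{\alpha\beta}\frac{|a_{\alpha\beta}|^2\lambda(p_\beta-p_\alpha)^2}{(p_\beta+\lambda)(p_\alpha+\lambda)^2}
=\sum_\alpha\frac{p_\alpha^2}{(p_\alpha+\lambda)^2},
\label{id0}
\end{equation}
or, in operator form,
\begin{equation}
\big\|[a,u](1-u)^{-1/2}\big\|_2=\|u\|_2,\qquad u=\frac{\rho}{\rho+\lambda}.
\label{id}
\end{equation}
Integrating (\ref{id0}) over $0<\lambda<\infty$ gives the entropy balance
\[
\sum_{\alpha\beta}|a_{\alpha\beta}|^2\Big[p_\beta\ln\frac{p_\beta}{p_\alpha}-p_\beta+p_\alpha\Big]=1 .
\]
The bracket is at least $(\sqrt{p_\beta}-\sqrt{p_\alpha})^2$. Thus the rapidly decaying matrix $\sqrt{\rho+\delta}-\sqrt\delta$ has a commutator with $a$ of Hilbert--Schmidt norm at most one. Letting $\delta\to0$ and then using the Leibniz rule, we obtain
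\begin{equation}
\|[a,\sqrt\rho\,]\|_2\le1,\qquad\|[a,\rho]\|_1\le2 .
\label{smooth}
\end{equation}

\medskip
(iii) We now construct the limiting measure. Let $\sigma_j$ be density matrices that obey (\ref{smooth}), solve (\ref{L}) with rates $\gamma_j\to0$, and converge entrywise to some $\sigma$. We also allow $\gamma_j\equiv0$, which will be needed in (v). We pass to subsequences without comment.

Choose $M_j\to\infty$ so slowly that $\gamma_j^2M_j\to0$ and $\sum_{n\le3M_j}|(\sigma_j-\sigma)_{nn}|\to0$. If $\gamma_j>0$, put $N_j=10/\gamma_j^2$. Otherwise take $N_j>10M_j$ so large that the weight of $n>N_j/2$ in $\sigma_j$ tends to zero. Let $\chi$ be smooth and nondecreasing, equal to $0$ below $1$ and to $1$ above $2$. Put $\chi_j=\chi(\hat n/M_j)-\chi(\hat n/N_j)$.

For two sequences of matrices we write $X\simeq Y$ if $X-Y$ has bounded band width and bounded entries, and these entries tend to zero uniformly except within a fixed distance of $[M_j,2M_j]\cup[N_j,2N_j]$. The weight of these intervals tends to zero, so $X\simeq Y$ implies $\Tr\sigma_j(X-Y)\to0$.

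Let $T\varphi_n=\varphi_{n-1}$, $T^{-1}\equiv T^\dagger$ and $\hat r=\gamma_j\sqrt{\hat n}$. A polynomial will mean a polynomial in $r,\zeta^{\pm1}$ or in $r,\zeta^{\pm1},\zeta'^{\pm1}$. To polynomials $G(r,\zeta)$ and $b(r,\zeta,\zeta')$ we assign finite matrices, by linearity from
\begin{align*}
G&=r^q\zeta^l:&A_G&=\chi_j\hat r^qT^l,\\
b&=r^q\zeta^l\zeta'^{\,l'}:&B_b&=\chi_j\hat r^qT^lUT^{l'}.
\end{align*}
The entries $c_n$ of $\chi_j\hat r^q$ are bounded, and $|c_{n+1}-c_n|\le C/n$. Hence $A_{G_1}A_{G_2}\simeq A_{G_1G_2}$ and $A_G^\dagger\simeq A_{\bar G}$. Also $0\le A_r\le5$. So $\lim\Tr\sigma_jA_G$ is a positive functional on a commutative algebra, in whose Gelfand--Naimark--Segal representation $\zeta$ is unitary and $0\le r\le5$. By the spectral theorem,
\begin{equation}
\lim_j\Tr\sigma_jA_G=\int G\,d\mu
\end{equation}
for a positive measure $\mu$ of mass $1-\Tr\sigma$. Its radial marginal is the limiting distribution of $\gamma_j\sqrt n$ over the levels $n>3M_j$. By (i), $\mu$ lives on the cylinder $[0,2]\times S^1$. The circle $r=0$ accounts for the levels $1\ll n\ll\gamma_j^{-2}$.

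Define $\mu_1=\mu(dr,d\theta)\,d\theta'/2\pi$ and $\mu_2=\mu(dr,d\theta')\,d\theta/2\pi$. We claim that
\begin{equation}
\begin{aligned}
\Tr\sigma_jB_{b_1}B_{b_2}^\dagger&\to\varepsilon^2\int b_1\bar b_2\,d\mu_1,\\
\Tr\sigma_jB_{b_2}^\dagger B_{b_1}&\to\varepsilon^2\int b_1\bar b_2\,d\mu_2 .
\end{aligned}
\label{av}
\end{equation}
These are the values obtained by replacing each product $\varepsilon_i\varepsilon_{i'}$ by $\varepsilon^2\delta_{ii'}$. Up to $o(1)$, the error is a finite combination of sums $\sum_ne_nc_ns_n$. Here $s_n=(\sigma_j)_{n,n+l}$, and $e_n$ is a bounded sequence whose block averages vanish by (\ref{lln}). We have
\[
[a,\sigma_j]_{n,n+l+1}=\sqrt{n+1}\,s_{n+1}-\sqrt{n+l+1}\,s_n .
\]
The sum of moduli along a diagonal is at most the trace norm. Hence $t_n=c_ns_n$ satisfies $\sum|t_n|\le C$ and, by (\ref{smooth}), $\sum\sqrt n\,|t_{n+1}-t_n|\le C$. Cut the range $n\ge M_j$ into consecutive blocks $[n,n+\ell_n)$ and replace $t_n$ by its mean on each block. This changes $\sum e_nt_n$ by at most $C\sum n^{1/3}|t_{n+1}-t_n|\le CM_j^{-1/6}$. The remaining sum tends to zero by (\ref{lln}), which proves (\ref{av}).

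\medskip
(iv) We can now derive the kinetic equation. Put $\Sigma=\mu_1+\mu_2$ and write $\mu_1-\mu_2=w\Sigma$, with $|w|\le1$. By (\ref{smooth}) and the Leibniz rule,
\[
|\Tr\sigma_j[a,B_b]|\le\|B_b\sqrt{\sigma_j}\|_2+\|\sqrt{\sigma_j}B_b\|_2 .
\]
Then (\ref{av}) and the Riesz theorem give a function $h$ with
\begin{equation}
\Tr\sigma_j[a,B_b]\to\int bh\,d\Sigma,\qquad\int|h|^2d\Sigma\le2\varepsilon^2 .
\label{h}
\end{equation}
Stationarity means that, for every finite matrix $X$,
\begin{gather}
\Tr\sigma_j\big(i[U,X]+\cL_0^*X\big)=0,\label{stat}\\
\cL_0^*X=[a-a^\dagger,X]+\gamma_j\big(a^\dagger Xa-\tfrac12\{\hat n,X\}\big).\notag
\end{gather}

First take $X=B_b$. Comparing entries, with errors $O(n^{-1/2}+\gamma_j)$, we find
\[
[a,B_b]\simeq\sqrt{\hat n}\,B_{(\zeta-\zeta')b},\qquad
\cL_0^*B_b\simeq\sqrt{\hat n}\,B_{\Lambda b},
\]
where
\begin{gather*}
\Lambda=\zeta-\bar\zeta-\zeta'+\bar\zeta'+r(\bar\zeta\zeta'-1)=(\zeta-\zeta')\,m,\\
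m=\bar\zeta(\zeta+\bar\zeta'-r),\qquad k=\varepsilon^2/|m|^2 .
\end{gather*}
Thus $\cL_0^*B_b\simeq[a,B_{mb}]$. Equations (\ref{av})--(\ref{stat}) give $\int b\,(mh-i\varepsilon^2w)\,d\Sigma=0$ for all polynomials $b$. For fixed $r$ and one fixed angle, $m$ vanishes at no more than one value of the other angle. So $m\ne0$ almost everywhere with respect to $\Sigma$, and
\begin{equation}
h=\frac{i\varepsilon^2w}{m},\qquad\int kw^2\,d\Sigma\le2 .
\label{ent}
\end{equation}

Next take $X=\sqrt{\hat n}\,A_G$ and put $g=rG$. For $G=r^q\zeta^l$, comparing entries gives $\cL_0^*X\simeq A_{\cD g}$, where
\[
\cD g=\tfrac12r^q\zeta^l\big[(q+1-l)\zeta+(q+1+l)\bar\zeta-(q+1)r\big].
\]
The terms with derivatives of $\chi_j$ are bounded and confined to the two exceptional intervals. Further, $i[U,X]\simeq-i[a,B_b]$ with the polynomial $b=(G-G')/(\zeta-\zeta')$. Hence
\[
\int\cD g\,d\mu+\varepsilon^2\int\frac{(G-G')\,w}{\Lambda}\,d\Sigma=0 .
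\]
Since $\re\Lambda=-r|\zeta-\zeta'|^2/2$, we have $\varepsilon^2\re\Lambda^{-1}=-rk/2$. For real $G$, the real part of the last equation is the kinetic equation
\begin{equation}
\int\cD g\,d\mu=\frac12\int k\,(g-g')\,w\,d\Sigma .
\label{kin}
\end{equation}
The formula for $\re\Lambda$ also gives $|m|\ge r|\zeta-\zeta'|/2$, so that $k(g-g')^2\le C\sup|\partial_\theta G|^2$. By (\ref{ent}) and the Schwarz inequality, (\ref{kin}) extends to all $g=rG$ with $G\in C^1([0,2]\times S^1)$.

We shall need two consequences:
\begin{equation}
\mu\{v=0\}=0,\qquad\mu\{r=r_0\}=0\ \text{ for all }r_0\ge0 .
\label{atoms}
\end{equation}
The set $v=0$ is $\mu_2$-null, so $w=1$ on it. There $\xi=\zeta$ and $\int k\,d\theta'=\infty$. Thus (\ref{ent}) gives the first statement.

For the second, let $\phi$ be smooth and compactly supported, with $\phi(t)=t$ near zero. If $r_0>0$, take $g=\delta\,\phi((r-r_0)/\delta)\,v$. If $r_0=0$, take $g=\delta\,\phi(r/\delta)\cos\theta$. As $\delta\to0$, the function $\cD g$ tends boundedly to $v^2\,1_{r=r_0}$ or to $1_{r=0}$, respectively. In both cases $k(g-g')^2$ tends boundedly to zero, so the right side of (\ref{kin}) vanishes in the limit. This proves (\ref{atoms}).

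\medskip
(v) We turn to the absence of localization. Let $\rho_j$ be stationary states with $0<\gamma_j\to0$ that converge entrywise to $\rho_0$. We show that $\rho_0=0$.

First we prove $\|\rho_j-\rho_0\|_2\to0$. For $\rho=\rho_j$,
\begin{multline*}
\|[a,\rho]\|_2^2=\sum(n+n'+1)|\rho_{nn'}|^2\\
-2\re\sum\sqrt{(n+1)(n'+1)}\;\rho_{n+1,n'+1}\bar\rho_{nn'} .
\end{multline*}
Bounding each product of entries by half the sum of their squared moduli, we get (cf.\ \cite{AY})
\[
\sum(\sqrt n-\sqrt{n'})^2|\rho_{nn'}|^2\le2\|[a,\rho]\|_2^2\le8 .
\]
Therefore, for any $M$ and $\Delta>0$,
\[
\sum_{n>M}\sum_{n'}|\rho_{nn'}|^2\le\frac8{\Delta^2}
+\sup_{n>M}\sum_{|\sqrt{n'}-\sqrt n|\le\Delta}W_{n'} .
\]
The last sum covers an interval of $r$ of length $2\gamma_j\Delta$. By (\ref{atoms}), its part with $n'>3M_j$ tends to zero uniformly in $n$. Up to $o(1)$, the other part is bounded by a tail of $\Tr\rho_0$, which vanishes as $M\to\infty$. Letting $j$, $M$ and $\Delta$ tend to infinity, in this order, proves the convergence.

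By the resolvent identity, $\rho_j/(\rho_j+\lambda)$ then converges in $\|\cdot\|_2$ to $u=\rho_0/(\rho_0+\lambda)$. Weak lower semicontinuity of the norm turns (\ref{id}) into
\begin{equation}
\|[a,u]\|_2\le\big\|[a,u](1-u)^{-1/2}\big\|_2\le\|u\|_2
\label{id2}
\end{equation}
for every $\lambda>0$. The limit of (\ref{L}) is $[H,\rho_0]=0$. Finite combinations of the $\varphi_n$ form a core for $H$, so every bounded function of $\rho_0$ commutes with $H$.

Suppose $\rho_0$ has infinite rank. Then $\|u\|_2\to\infty$ as $\lambda\to0$. The density matrices $u^2/\|u\|_2^2$ tend to zero entrywise, solve (\ref{L}) with $\gamma=0$, and obey (\ref{smooth}) because of (\ref{id2}). Step (iii) then yields a measure of mass one concentrated at $r=0$. This contradicts (\ref{atoms}).

Suppose $\rho_0$ has finite nonzero rank, and let $P$ project on its range. The range is spanned by the vectors $u\varphi_n$, which lie in the domain of $a$ by (\ref{id2}). For a unit eigenvector $\psi$ with eigenvalue $p>0$, Eq.~(\ref{id2}) gives
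\[
\frac{p^2}{\lambda(p+\lambda)}\,\|(1-P)a\psi\|^2\le\Tr P .
\]
Letting $\lambda\to0$ shows that the range is invariant under $a$. It is also invariant under $H$, so it contains an eigenvector of $H+ia=U+ia^\dagger$, with some eigenvalue $\kappa$. Its components obey $(\kappa-\varepsilon_n)\psi_n=i\sqrt n\,\psi_{n-1}$. As the $\varepsilon_n$ are bounded, a nonzero solution cannot be square summable. Hence $\rho_0=0$.

\medskip
(vi) Every limit $\mu$ of stationary states is therefore a probability measure. We prove that it is unique. By (\ref{xi}) and (\ref{atoms}), it lives on the set $\Omega$ obtained from the disc $|z|\le2$ by removing the circle $|z-1|=1$.

On $\Omega$ the kernel $k$ is a multiple of the Poisson kernel:
\begin{equation}
\cK F\equiv\int kF'\frac{d\theta'}{2\pi}=K\tilde F(\xi_*),\qquad K=\frac{\varepsilon^2}{2r|v|}.
\label{poisson}
\end{equation}
Here $\tilde F$ is the harmonic extension of $F$ from $|\zeta|=1$ at fixed $r$, while $\xi_*=\xi$ for $v>0$ and $\xi_*=1/\bar\xi$ for $v<0$. So $\cQ=\cK-K$. The integral of $K$ diverges along any drift trajectory that reaches the removed circle, so a jump always comes first. The process (\ref{gen}) is thus defined on $\Omega$ until its jumps accumulate; see \cite{Da} for such processes.

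To exclude accumulation we construct a Lyapunov function. Write $r=2\cos\theta_0$, $0\le\theta_0<\pi/2$. The harmonic extension of $\ln|2v|$ is $\ln|y^2-ry+1|$, $|y|<1$. At $y=\xi_*$ it equals $\ln|2v|$ if $v>0$, and $\ln|2v|-\ln|\xi|^2$ if $v<0$. By (\ref{xi}),
\[
-\varepsilon^2\le\cQ\ln|v|\le0 .
\]
The harmonic extension of $1_{v>0}$ is $[\arg Z(y)-\theta_0]/\pi$, where $Z(y)=(e^{i\theta_0}-y)/(e^{-i\theta_0}-y)$. We have $Z(\xi)=\overline{Z(\zeta)}$, and inversion of $y$ in the unit circle reflects $Z$ in the line of angle $\theta_0$. Hence $\arg Z(\xi_*)$ equals $\pi-\theta_0$ for $v>0$ and $3\theta_0$ for $v<0$. This and a direct differentiation give
\[
\cQ1_{v>0}=-\frac{\varepsilon^2\theta_0}{\pi rv},\qquad
\cD\ln|rv|=\frac{\sin^2\theta_0}{rv}-\frac32 .
\]
The singular terms cancel for the function
\[
L=-\ln|rv|-c(r)\,1_{v>0},\qquad c=\frac{\pi\sin^2\theta_0}{\varepsilon^2\theta_0}.
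\]
Since $|dc/dr|\le C/\sin\theta_0$ and $v\le\sin\theta_0$, we obtain $(\cD+\cQ)L\le C$. The function $L$ is bounded below, and the sets $L\le N$ are compact in $\Omega$. By Dynkin's formula, the probability of leaving such a set by a given time is $O(1/N)$. So the jumps do not accumulate.

Let $z_t=2+(z-2)e^{-t/2}$ and
\[
SF(z)=\int e^{-t-\int_0^tK(z_s)ds}F(z_t)\,dt ,
\]
where $t$ runs from $0$ until $z_t$ leaves $\Omega$. Then $R=\sum_{i\ge0}S(\cK S)^i$ is the transition kernel of the process over an exponential time of mean one. We have just shown that $R1=1$.

We claim that $\mu R=\mu$. For $g\in C^1$ with compact support in $\Omega$, the function $k(g-g')$ is bounded, and (\ref{kin}) reads
\begin{equation}
\int(\cD+\cQ)g\,d\mu=0 .
\label{kin2}
\end{equation}
Take $F\ge0$ in the same class. The function
\[
Y=\frac{2rv}{|2-z|^2}=2\re\frac1{2-z}-1
\]
increases along the drift, while $|2-z|$ decreases. Put $g=SF$ for $v<0$ and $g=\chi(Y/\delta)SF$ for $v>0$. Then $g$ is $C^1$, has compact support in $\Omega$, and satisfies $(1+K-\cD)g\le F$. Inserting it in (\ref{kin2}) and letting $\delta\to0$, we get
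\[
\int F\,d\mu\ge\int(SF+\cK SF)\,d\mu .
\]
This inequality between measures extends to all Borel $F\ge0$. Iteration gives $\mu\ge\mu R$, and the masses are equal, so $\mu=\mu R$.

From any point the particle can jump close to the negative real axis and drift to $r<1/2$. It can then jump close to the positive axis, drift across the ring $1/2<r<3/2$, and jump once more on the way. The time and angle of this last jump have positive densities. So $R(z,\cdot)$ charges every subset of the ring of positive area, for every $z$. If $R$ had two invariant probability measures, the positive and negative parts of their difference would be invariant and mutually singular, which is now impossible.

Thus all subsequences have the same limit $\mu$, which depends only on $\varepsilon$. Together with (i) and (\ref{atoms}), this proves the convergence statements of the theorem, with $\Phi=\frac14\int r^2d\mu\in(0,1)$. By Dynkin's formula and $\mu R=\mu$, Eq.~(\ref{kin2}) now holds for every bounded $g\in C^1(\Omega)$ for which $(\cD+\cQ)g$ is bounded.

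\medskip
(vii) It remains to evaluate $\Phi$. We write $\langle\cdot\rangle$ for the mean over $\mu$. The choice $g=r^q$ in (\ref{kin2}) gives
\begin{equation}
\langle r^{q-1}v\rangle=0,\qquad q=1,2,\dots
\label{flux}
\end{equation}
For $q=2$ this says $\langle\re z\rangle=2\Phi$, and so $\langle\cD\re z\rangle=1-\Phi$.

By (\ref{poisson}), $\cQ\re z=-\varepsilon^2\Psi$, where $\Psi=1$ for $|z-1|<1$ and $\Psi=\re(z-1)^{-1}$ for $|z-1|>1$. Hence
\[
1-\Phi=\varepsilon^2\langle\Psi\rangle\le\varepsilon^2 .
\]
As $\varepsilon\to0$ we get $\langle\re z\rangle\to2$. So $\mu$ concentrates at $z=2$, where $\Psi\to1$. This proves (\ref{strong}).

Since $|\zeta-\xi_*|\le2|v|$, Eq.~(\ref{poisson}) also gives
\[
\int k|\zeta-\zeta'|^2\frac{d\theta'}{2\pi}=2K\re(1-\bar\zeta\xi_*)\le\frac{2\varepsilon^2}{r}.
\]
Apply the Schwarz inequality and (\ref{ent}) to (\ref{kin}) with $g=\re z$. The result is $1-\Phi\le\varepsilon\sqrt{2\langle r\rangle}\le2\varepsilon\Phi^{1/4}$, which completes (\ref{bounds}).

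For weak fields we use the convex function $f(v)=v_-^2$, where $v_-=\max(-v,0)$. Put
\[
D=f(v')-f(-v)-\dot f(-v)(v'+v),\quad
J=\int\frac{D}{|m|^2}\frac{d\theta'}{2\pi}.
\]
Then
\begin{equation}
\cQ f=\varepsilon^2\Big(\frac v{2r}+J\Big).
\label{Qf}
\end{equation}
For $v<0$ this is immediate, because $D=f(v')$. For $v>0$ it follows from $\cK v=-Kv$, a consequence of (\ref{xi}) and (\ref{poisson}).

We have $0\le D\le(v+v')^2\le|m|^2\le16$. Also $D>0$ whenever $v'<0$ and $v'\ne-v$, so $\int D\,d\theta'$ is continuous and positive on the closed cylinder. Hence $J_0\le J\le1$ with an absolute constant $J_0>0$. By the symmetry of $k$, the angular mean of $\cQ f$ is zero. That of $v$ is $-r/2$, so the angular mean of $J$ is exactly $1/4$.

Now insert $g=r^qf(v)$ in (\ref{kin2}) and use (\ref{flux}) and (\ref{Qf}). This gives the exact relation
\begin{equation}
\varepsilon^2\langle r^qJ\rangle
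=\big\langle r^{q-1}\big(qv_-^3+2v_-\sin^2\theta+rv_-^2\big)\big\rangle .
\label{mom}
\end{equation}
By induction on $q$, each moment $I_q=\langle(\varepsilon^2r)^q\rangle$ is bounded uniformly in $\varepsilon$.

For large $\varepsilon$ the measure is nearly isotropic. Indeed, $k\ge\varepsilon^2/16$ and (\ref{ent}) give $\int w^2d\Sigma\le32/\varepsilon^2$. So, for a bounded function $F$ with angular mean $F_0(r)$,
\begin{align*}
\big|\langle(\varepsilon^2r)^q(F-F_0)\rangle\big|
&=\Big|\int(\varepsilon^2r)^qFw\,d\Sigma\Big|\\
&\le\frac8\varepsilon\sqrt{I_{2q}}\;\sup|F| .
\end{align*}
The angular means of $v_-^3$ and of $2v_-\sin^2\theta$ both equal $2/(3\pi)+O(r)$. Therefore (\ref{mom}) becomes
\[
I_q=\frac8{3\pi}(q+1)I_{q-1}+O(1/\varepsilon),
\]
and we obtain
\begin{equation}
I_q=(q+1)!\,\Big(\frac8{3\pi}\Big)^q+O(1/\varepsilon).
\end{equation}
Since $\Phi=I_2/(4\varepsilon^4)$, this proves (\ref{weak}). The numbers $(q+1)!$ are the moments of $se^{-s}ds$ and determine this law. The theorem is proved.

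\medskip
The same limits hold after averaging over the shifts. Summing the current relation of step (i) gives $\gamma\Tr\rho\hat n=2\re\Tr\rho a\le2(\Tr\rho\hat n)^{1/2}$. So $E\le E_0$ in every realization, and dominated convergence applies.

Randomness entered the proof only through (\ref{lln}). As a second example, take the deterministic shifts $\varepsilon_n=\sqrt2\,\varepsilon\cos(\pi\alpha n^2)$ with irrational $\alpha$. Then
\begin{multline*}
\varepsilon_n\varepsilon_{n+l}/\varepsilon^2=\cos\pi\alpha(2nl+l^2)\\
+\cos\pi\alpha(2n^2+2nl+l^2).
\end{multline*}
Over a long block the first term averages to $\delta_{l0}$, by summing a geometric series. The second averages to zero by Weyl's estimate \cite{We}, which depends only on the leading coefficient of the phase. Both limits are uniform in the position of the block, so (\ref{lln}) holds. This oscillator therefore has the same function $\Phi$ and the same weak-field law (\ref{phys}), and it has no threshold either.

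\end{document}
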